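\documentclass[11pt,final]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,microtype,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},topsep=.7ex,leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\kbar}{\overline{k}}
\newcommand{\sX}{\mathscr X}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
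\title[Campana points on complete intersections]
{Campana points on complete intersections with anticanonical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complete intersection over a number field, of dimension large compared with its degree, and let $D$ be an anticanonical sum of general hyperplane sections. We prove Campana's potential density conjecture for $(X,(1-1/m)D)$ for every $m\ge2$. The dimension bound, the field and the set of excluded places do not depend on $m$. With one hyperplane fewer, the Campana points are not thin. Density persists, again up to the anticanonical bound, when the boundary also contains a fixed normal crossings divisor with arbitrary degrees and weights.
\end{abstract}

\maketitle

\section{Introduction}

Campana conjectured that a special orbifold over a number field has potentially dense Campana points \cite{Campana}; see the formulation in \cite[\S1]{WeiP}. Smooth log Fano orbifolds are special. For these one also asks whether the Campana points form a non-thin set \cite[\S3]{PSTVA}, \cite[Question~1.2]{NS}. If $D$ is a reduced anticanonical divisor on a Fano variety $X$, then $-(K_X+(1-1/m)D)$ is ample for every $m$ and tends to zero with $1/m$. Such pairs therefore test the conjecture at the edge of the log Fano range.

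Nakahara and Streeter treated $\PP^n$ with $n+1$ hyperplanes in general position \cite[Theorem~1.3]{NS}. After the case of one hyperplane section was settled in \cite{MNS}, Wei proved Campana strong approximation for a smooth quadric of dimension $d$ with $d$ hyperplane sections \cite[Theorem~1.1]{WeiQ}. The circle method gives asymptotic formulae for Campana points on diagonal hypersurfaces \cite{BY,BBKOPW}, but needs a number of variables that grows with the weights. In this paper we reach the anticanonical bound for complete intersections of every multidegree, uniformly in the weights.

Let $k$ be a number field. Let $f_1,\ldots,f_r$, with $r\ge1$, be forms on $V=k^{n+1}$ of positive degrees $d_1,\ldots,d_r$. Fix $0\le r_0\le r$ and put
\[
 X=\{f_1=\cdots=f_{r_0}=0\}\subset\PP^n_k,\qquad
 B_j=X\cap\{f_j=0\}\quad(j>r_0).
\]
We assume that $X$ is smooth of codimension $r_0$ and that $\sum B_j$ has simple normal crossings. Choose weights $m_j\in\ZZ_{\ge2}\cup\{\infty\}$ for $j>r_0$, and set $m_j=\infty$ for $j\le r_0$. For hyperplane sections $H_1,\ldots,H_s$ defined over $k$, put $D=\sum B_j+\sum H_i$ and
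\begin{equation}\label{eq:pair}
 \Delta_\infty=\sum_{j>r_0}\Bigl(1-\frac1{m_j}\Bigr)B_j+\sum_{i=1}^sH_i,
 \qquad
 \delta=n+1-s-\sum_{j=1}^rd_j\Bigl(1-\frac1{m_j}\Bigr).
\end{equation}
Thus $-(K_X+\Delta_\infty)$ is $\delta$ times the hyperplane class. For $m\ge2$, let $\Delta_m$ be obtained from $\Delta_\infty$ by replacing every coefficient $1$ by $1-1/m$. The word \emph{general} refers to a dense Zariski-open set of $s$-tuples of hyperplanes which does not depend on $m$. No generality is required of the $f_j$. We consider the condition
\begin{equation}\label{eq:real}
 k\text{ is totally imaginary, or all the }d_j\text{ are odd.}
\end{equation}

\begin{thm}\label{thm:main}
There is an integer $n_0$, depending only on the $d_j$ and the $m_j$, with the following property. Suppose that $n\ge n_0$, that \eqref{eq:real} holds, and that $H_1,\ldots,H_s$ are general. Then there is a finite set $S$ of places of $k$ such that the following hold for every $m\ge2$.
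\begin{enumerate}
\item If $\delta\ge0$, the $S$-Campana points of $(X,\Delta_m)$ are Zariski dense in $X$.
\item If $\delta>0$ and all $d_j\ge2$, these points form a non-thin set. More precisely, they are dense, for the product topology, in $\prod_{v\notin S}\sX^\circ(\OO_v)$, where $\sX^\circ$ is a model of a dense open subset of $X\setminus D$ independent of $m$.
\item If $k$ is totally imaginary and $\delta$ exceeds a constant depending only on $k$ and the $d_j$, then $(X,\Delta_m)$ satisfies Campana strong approximation.
\end{enumerate}
\end{thm}

Parts (1) and (2) are the main results; part (3) is an easy complement. When no $B_j$ is present, we obtain the following statement on hyperplane boundaries.

\begin{cor}\label{cor:hyperplanes}
Let $X\subset\PP^n_k$ be a smooth complete intersection of forms of degrees $d_1,\ldots,d_r\ge2$, with $n$ large in terms of these degrees, and assume \eqref{eq:real}. Let $\iota=n+1-\sum d_j$ be the index of $X$, and let $H_1,\ldots,H_s$ be general, with $s\le\iota$. There is a finite set $S$ such that, for all integers $n_1,\ldots,n_s\ge2$, the $S$-Campana points of
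$\bigl(X,\sum_i(1-1/n_i)H_i\bigr)$
are Zariski dense. They are not thin if $s<\iota$.
\end{cor}

For example, this applies over $\mathbf Q$ to every smooth cubic or quintic hypersurface of large dimension. The inequality $\delta\ge0$ is exactly the one that Campana's conjecture predicts for large weights.

\begin{cor}\label{cor:dichotomy}
Let $k$ be any number field, let $n\ge n_0$, and take any number $s$ of general hyperplane sections. Let $L$ be the least common multiple of the finite $m_j$, with $L=1$ if there are none. Form $\Delta$ by giving each component of coefficient $1$ in $\Delta_\infty$ an arbitrary finite weight greater than $L(n+2)$. Then either $K_X+\Delta$ is ample, or $(X,\Delta)$ has Zariski-dense $S$-Campana points over $k(\sqrt{-1})$ for some finite $S$. In particular, every special orbifold of this form has potentially dense Campana points.
\end{cor}

For instance, a quadric of large dimension $d$ with $d+1$ general hyperplane sections of weights $(2,3,6,m,\ldots,m)$ has potentially dense Campana points for all $m$. With weights $(2,3,7,m,\ldots,m)$ it is of general type for large $m$.

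For a quadric, the intersection of $\iota$ general hyperplane sections has length two, and Wei uses the conics through it. In higher degree this intersection is a Calabi--Yau variety of positive dimension: a curve of genus one for a cubic, and a K3 surface for a quartic. We cannot control its rational points, so we use different curves. Along them each form defining an $H_i$ is a monomial $a_it^{\alpha(i)}$, and the curve meets $\sum H_i$ only at its two ends $t=0$ and $t=\infty$.

The proof has three steps. First, these curves are cut out by a bounded number of equations in the many unknowns $a_i$, so the circle method provides curves over $k$. Secondly, an interpolation argument shows that they cover $X$ as soon as $\delta\ge0$. Thirdly, we handle the new bad places, which include the prime divisors of the $a_i$. We choose one end, then choose the other to be a local Campana point wherever the first is not, and finally join the two. After substituting $t=\tau^m$, weak approximation on $\PP^1$ gives the required points. The use of a boundary point of a rational curve at new bad places comes from \cite[\S3]{WeiQ} and \cite[\S3]{WeiP}; compare also \cite[Lemma~3.1]{Zhang}.

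Section~\ref{sec:prelim} collects the preliminaries. Sections~\ref{sec:family}, \ref{sec:cover} and~\ref{sec:arith} carry out the three steps in turn.

\section{Campana points and preliminary results}\label{sec:prelim}

\subsection{Local conditions}

Write $H_i=X\cap\{x_i=0\}$. We call the $x_i$ and the $f_j$ with $j>r_0$ the \emph{boundary forms}. For large $n$ and general hyperplanes, $D$ has simple normal crossings and each boundary form cuts out a geometrically integral divisor. We take the closure of $X$ in $\PP^n_{\OO_S}$ as model. The finite set $S$ always contains the archimedean places, and is so large that the boundary forms define the closures of the components of $D$.

Fix $m$. For $v\notin S$, let $\CC_v\subset X(k_v)$ consist of the points whose primitive representatives $x\in\OO_v^{n+1}$ satisfy
\[
 \ord_vf(x)=0\quad\text{or}\quad \mu\le\ord_vf(x)\le\infty
\]
for each boundary form $f$, where $\mu$ is its weight in $\Delta_m$. This set is open. Any point of $X(k)$ belongs to $\CC_v$ outside a finite set of places independent of $m$, since a nonzero value $f(x)$ is a unit almost everywhere.

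For finite $T\supseteq S$, a \emph{$T$-Campana point} is a point of $(X\setminus D)(k)$ lying in $\CC_v$ for all $v\notin T$. Campana strong approximation, as in \cite[Definition~2.1]{WeiQ}, means that the $T$-Campana points are dense in $\prod_{v\in T}X(k_v)$ for every such $T$.

\begin{lem}[Points on a rational curve]\label{lem:curve}
Let $\psi:\PP^1_k\to X$ be given by binary forms without common zero. Suppose that each boundary form, of weight $\mu$, pulls back to a nonzero constant times the $\mu$-th power of a nonzero binary form. Let $T\supseteq S$ be finite, and let $W_v\subset X(k_v)$ be open for $v\in T$. If $\psi(\PP^1(k_v))$ meets $W_v$ for $v\in T$ and meets $\CC_v$ for $v\notin T$, then some $T$-Campana point lies in every $W_v$.
\end{lem}

\begin{proof}
Outside a finite set $T_1\supseteq T$, all the binary forms are integral, the constants are units, and $\psi$ takes primitive vectors to primitive vectors. At such a place the valuation of each boundary form is divisible by its weight, so $\psi(\PP^1(k_v))\subset\CC_v$. At the places of $T_1$, apply weak approximation on $\PP^1\setminus\psi^{-1}(D)$ to the nonempty open sets $\psi^{-1}(W_v)$ and $\psi^{-1}(\CC_v)$.
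\end{proof}

\subsection{Equations in many variables}

A geometrically integral $k$-variety $Z$ is said to have \emph{property \textup{(W)}} if $Z^{\sm}(k_v)\ne\varnothing$ at every non-real place and $Z^{\sm}(k)$ is dense in $\prod_vZ^{\sm}(k_v)$.

\begin{thm}[Frei--Madritsch; Brauer, Birch]\label{thm:FM}
Given $q,d\ge1$, there is $R=R(q,d)\ge q+2$ such that, over any number field, a smooth projective complete intersection of at most $q$ forms of degree at most $d$ in at least $R$ variables has property \textup{(W)}.
\end{thm}

The Hasse principle and weak approximation are \cite[Theorem~1.4]{FM}, which extends \cite{BHB} to number fields. Solubility at finite places follows from \cite{Brauer} and \cite{Birch}. If all the degrees are odd, then the variety has odd degree and hence has points at the real places. So it has a rational point in that case, and also when $k$ is totally imaginary.

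Fix $q,d,R$. A system of at most $q$ polynomials on $\Aff^u$, with degrees between $1$ and $d$, is \emph{admissible} if its leading forms define a smooth complete intersection in $\PP(\Xi)$ for some $R$-dimensional subspace $\Xi\subset\kbar^u$. Here the codimension must equal the number of equations. For prescribed degrees, admissibility is an open condition.

\begin{lem}\label{lem:admissible}
\begin{enumerate}
\item An admissible system defines a geometrically integral complete intersection in $\Aff^u$. If the system is defined over $k$, this variety has property \textup{(W)}.
\item Let $Z\subset\Aff^b_k\times\Aff^u_k$ be defined by a system that is admissible on each geometric fibre over $\Aff^b$. Then $Z$ is geometrically integral and has property \textup{(W)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\overline Z\subset\PP^u$ be defined by the homogenized equations. View $\PP(\Xi)$ inside the hyperplane at infinity. The section $\Sigma=\overline Z\cap\PP(\Xi)$ is smooth and connected. Along $\Sigma$, the scheme $\overline Z$ is smooth of the expected dimension and transverse to the hyperplane at infinity. By the projective dimension theorem, each geometric component of $\overline Z$ contains $\Sigma$. There is therefore only one component, and it does not lie at infinity. A generically reduced complete intersection is reduced, so $\overline Z$ is geometrically integral.

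Since $\Sigma$ is a transverse section, a general linear space $\Lambda\simeq\PP^{R-1}$ cuts $\overline Z$ in a smooth complete intersection not contained at infinity. Theorem~\ref{thm:FM} then gives smooth local points at non-real places.

Now prescribe smooth local points at finitely many places, including the real ones. Through each of them choose a linear space of dimension $R-1$ transverse to $\overline Z$ at that point. Approximate these spaces by a general $\Lambda$ over $k$. By the implicit function theorem, $\Lambda\cap\overline Z$ has local points near the prescribed ones, and Theorem~\ref{thm:FM} applies.

(2) All fibres are geometrically integral of the expected dimension. Hence each component of $Z$ dominates $\Aff^b$, and $Z$ is a geometrically integral complete intersection. Smooth points of fibres are smooth on $Z$. Given smooth local points of $Z$, move them into the locus where the projection is smooth, approximate their images in $\Aff^b$, and apply (1) to the fibre.
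\end{proof}

\subsection{General linear sections}

The next lemma is known in stronger forms; see \cite{HMP,KZ}. We include a short proof. Recall that $f_1=\cdots=f_r=0$ is a smooth complete intersection.

\begin{lem}\label{lem:universal}
Let $u\ge1$ and $b=\sum_j\binom{u+d_j-1}{d_j}$. If $n+1\ge b+r$, then the map
\[
 (v_1,\ldots,v_u)\longmapsto\bigl(f_j(\xi_1v_1+\cdots+\xi_uv_u)\bigr)_{1\le j\le r}
\]
from $V^u$ to the space of tuples of forms of degrees $d_j$ in $\xi_1,\ldots,\xi_u$ is dominant.
\end{lem}

\begin{proof}
We work over $\kbar$. For a form $f$, let $f_\mu(v_1,\ldots,v_u)$ be the coefficient of $\xi^\mu$ in $f(\sum\xi_iv_i)$. If the map is not dominant, every point of $V^u$ is critical for some $\Phi=\sum\lambda_{j,\mu}(f_j)_\mu$ with $\lambda\in\PP^{b-1}$. Hence some $\Phi$ has a nonempty critical locus of codimension less than $b$.

Give the $v_i$ positive weights that separate the multidegrees $\mu$. The part of $\Phi$ of highest weight is $f_\mu$, where $f$ is a nontrivial combination of those $f_j$ which have degree $|\mu|$. Each nonzero partial derivative of $f_\mu$ is the part of highest weight of the corresponding derivative of $\Phi$. Passing to an initial ideal preserves dimension, so the critical locus of $f_\mu$ is a cone of codimension less than $b$.

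Since $f_\mu(v,\ldots,v)$ is a nonzero multiple of $f(v)$, intersection with the diagonal shows that the critical cone of $f$ has dimension greater than $n+1-b\ge r$. It therefore contains a nonzero common zero of the $f_j$. This contradicts smoothness.
\end{proof}

\section{A family of rational curves}\label{sec:family}

Adding hyperplanes to the boundary only strengthens parts (1) and (2) of Theorem~\ref{thm:main}. Moreover, a general tuple of $k$-hyperplanes extends to a longer general tuple. Until the proof of part (3), we may therefore assume that
\[
 0\le\delta\le1.
\]
Then $c=n+1-s$ satisfies $1\le c\le1+\sum d_j$. Put $N=2L$, with $L$ as in Corollary~\ref{cor:dichotomy}, and
\[
 q=\sum_j(d_jN+1),\qquad R=R(q,\max_jd_j).
\]
Let $J$ be the set of indices $j$ with $m_j<\infty$. We take $n_0$ so large that $s\ge(N+1)R$ and that Lemma~\ref{lem:universal} applies with $u=c+(N+1)R$.

\subsection{The parameter space}

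Complete $x_1,\ldots,x_s$ to a coordinate system on $V$. Choose a map $\alpha:\{1,\ldots,s\}\to\{0,\ldots,N\}$ taking each value at least $R$ times. This gives a decomposition into coordinate subspaces
\[
 V=Y\oplus A_0\oplus\cdots\oplus A_N.
\]
Here $Y=\{x_1=\cdots=x_s=0\}$ has dimension $c$, and the coordinates on $A_\beta$ are the $x_i$ with $\alpha(i)=\beta$. Consider the curves
\begin{equation}\label{eq:curve}
 \varphi(t)=y(t)+\sum_{\beta=0}^Nt^\beta a_\beta,\qquad
 y\in Y[t],\quad\deg y\le N,\quad a_\beta\in A_\beta.
\end{equation}
Each $x_i(\varphi(t))$ is a constant times $t^{\alpha(i)}$. Introduce scalars $\gamma_j$ for $j>r_0$, and polynomials $z_j$ of degree at most $d_jN/m_j$ for $j\in J$. Let $M$ be the affine scheme of triples $(\varphi,\gamma,z)$ satisfying
\begin{equation}\label{eq:M}
 f_j(\varphi(t))=
 \begin{cases}
 0,&j\le r_0,\\
 \gamma_jt,&j>r_0,\ j\notin J,\\
 \gamma_jz_j(t)^{m_j},&j\in J.
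 \end{cases}
\end{equation}
Comparing coefficients gives $q$ equations, indexed by the pairs $(j,l)$ with $0\le l\le d_jN$.

The \emph{ends} of $\varphi$ are its constant coefficient $P\in Y\oplus A_0$ and its coefficient $P'\in Y\oplus A_N$ of $t^N$. For $\beta\in\{0,N\}$, let $Z_\beta$ be the scheme of triples $(\gamma,w,P)$, with $w=(w_j)_{j\in J}$ and $P\in Y\oplus A_\beta$, such that
\[
 f_j(P)=\gamma_jw_j^{m_j}\quad(j\in J),\qquad f_j(P)=0\quad(j\notin J).
\]
Let $G$ be the affine space of the $\gamma$. Let $G'$ be the affine space of all coefficients of $y$ and the $z_j$ other than the first and last. Forgetting $a_1,\ldots,a_{N-1}$ gives a morphism
\begin{equation}\label{eq:pi}
 \pi:M\longrightarrow Z:=(Z_0\times_GZ_N)\times G'.
\end{equation}
Its fibres are defined in $A_1\oplus\cdots\oplus A_{N-1}$ by the equations $(j,l)$ with $0<l<d_jN$. A term of $f_j(\varphi(t))$ of degree $e$ in $a_1,\ldots,a_{N-1}$ carries a power of $t$ between $e$ and $d_jN-e$. So the equation $(j,l)$ has degree at most
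\[
 e_{j,l}=\min(l,\,d_j,\,d_jN-l)\ge1
\]
in these variables.

\subsection{General coordinates}

Choose a coordinate subspace $U_\beta\simeq k^R$ in each $A_\beta$, and put $U=Y\oplus U_0\oplus\cdots\oplus U_N$. For $\xi\in k^R$, let $\xi_\beta\in U_\beta$ be the corresponding vector.

By Lemma~\ref{lem:universal}, any nonempty open condition on $f|_U=(f_j|_U)_j$ holds for a general coordinate system. It can therefore be arranged over $k$ for general $x_1,\ldots,x_s$, by choosing the remaining coordinates. We impose such conditions here and in Proposition~\ref{prop:ev}.

\begin{prop}\label{prop:structure}
For general $f|_U$, the following hold.
\begin{enumerate}
\item The schemes $M$, $Z$, $Z_0$ and the fibres of $Z\to Z_0$ over $k$-points are geometrically integral and have property \textup{(W)}.
\item Over a dense open subset of $Z$, the fibres of $\pi$ are defined by admissible systems.
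\item Under \eqref{eq:real}, $M$ has a smooth $k$-point. Moreover, there is a nonzero $k$-vector $P_*\in U_N$ at which all the $f_j$ vanish and the $f_j|_{U_N}$ have independent differentials.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_{j,l}(\xi)$ be the coefficient of $t^l$ in $f_j(\sum_\beta t^\beta\xi_\beta)$. A component of $f_j|_U$ of multidegree $(\nu_0,\ldots,\nu_N)$ in $U_0,\ldots,U_N$ contributes only to $l=\sum\beta\nu_\beta$. Every $l$ in $[0,d_jN]$ arises in this way with $\sum\nu_\beta=d_j$. Thus the linear map $f|_U\mapsto(F_{j,l})$ is surjective. We may assume that each nonempty subfamily of the $F_{j,l}$ defines a smooth complete intersection in $\PP^{R-1}$.

For fixed $(y,\gamma,z)$, the leading forms of the equations of $M$ restrict to the $F_{j,l}$ on the subspace $\{(\xi_0,\ldots,\xi_N)\}$. For the other schemes in (1), fix all the variables except the ends. We then obtain in the same way the forms $F_{j,0}$, the forms $F_{j,d_jN}$, or both. Lemma~\ref{lem:admissible}(2) proves (1).

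Under \eqref{eq:real}, the $F_{j,l}$ have a common zero $\xi\in k^R\setminus\{0\}$. Take $a_\beta=\xi_\beta$ and $(y,\gamma,z)=0$, and put $P_*=\xi_N$. The Jacobian criterion gives (3).

For (2), since $Z$ is irreducible, it suffices to find one geometric fibre that is admissible with degrees $e_{j,l}$. We look for one with $(y,\gamma,z)=0$ and with nonzero ends $P\in U_0$ and $P'\in U_N$ at which all the $f_j$ vanish. The triples $(f|_U,P,P')$ of this kind form a vector bundle over $(U_0\setminus\{0\})\times(U_N\setminus\{0\})$. This irreducible variety maps onto the space of all $f|_U$, as $R>r$.

It is therefore enough to find one triple for which the parts of degree $e_{j,l}$ in $\xi$ of the coefficients of $t^l$ in
\[
 f_j(P+t\xi_1+\cdots+t^{N-1}\xi_{N-1}+t^NP'),\qquad0<l<d_jN,
\]
define a smooth complete intersection. For each $(j,l)$ there is a multidegree $\nu$ with
\[
 \textstyle\sum\nu_\beta=d_j,\qquad\sum\beta\nu_\beta=l,\qquad\nu_1+\cdots+\nu_{N-1}=e_{j,l}.
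\]
Indeed, use the indices $0,1$ if $l\le d_j$, the indices $N-1,N$ if $l\ge d_j(N-1)$, and the indices $1,\ldots,N-1$ otherwise. Fix nonzero $P,P'$. By choosing the component of $f_j$ of multidegree $\nu$, we obtain any form of degree $e_{j,l}$ in $\xi$. These choices are independent, and such components vanish at $P$ and $P'$. This proves (2).
\end{proof}

\section{Curves through a general point}\label{sec:cover}

This section is geometric, and we work over $\kbar$. Let $M_1\subset M$ be the open set on which no boundary form vanishes at $\varphi(1)$. We study the map
\[
 \ev:M_1\longrightarrow X\setminus D,\qquad(\varphi,\gamma,z)\longmapsto[\varphi(1)].
\]

\subsection{An interpolation lemma}

We use the following result of Eisenbud and Harris \cite[Theorem~2.3]{EH}. In characteristic zero, Schubert varieties in a Grassmannian, taken with respect to the flags osculating a rational normal curve at distinct points, meet in the expected dimension or not at all.

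\begin{lem}\label{lem:interpolation}
Let $b_1,\ldots,b_h\in\kbar$ be distinct, and let $0\le n_i\le N$ be integers with $\sum n_i\le cN$. For general linear forms $\ell_1,\ldots,\ell_h$ on $Y$, the map
\[
 Y[t]_{<N}\longrightarrow\bigoplus_i\kbar[t]/(t-b_i)^{n_i},\qquad
 \eta\longmapsto(\ell_i(\eta))_i,
\]
is surjective.
\end{lem}

\begin{proof}
Let $O_i\subset(\kbar[t]_{<N})^*$ be the annihilator of the multiples of $(t-b_i)^{n_i}$. It is the osculating space of dimension $n_i$ at $b_i$. Surjectivity fails precisely when
\begin{equation}\label{eq:relation}
 \sum_i\ell_i\otimes\omega_i=0
\end{equation}
for some $\omega_i\in O_i$, not all zero. We only consider tuples $\ell$ in which every subfamily of size at most $c$ is independent.

Fix the set $I=\{i:\omega_i\ne0\}$, the dimension $e$ of the span $\Omega$ of the $\omega_i$, and the integers $p_i=\dim(\Omega\cap O_i)\ge1$ for $i\in I$. Equation \eqref{eq:relation} amounts to $e$ independent relations among the $\ell_i$ with $i\in I$. Hence $|I|\ge c+e$, and a given $\omega$ imposes $ce$ linear conditions on $\ell$.

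Put $\lambda_i=N-n_i-e$, so that $\lambda_i+p_i\ge0$. The Schubert condition $\dim(\Omega\cap O_i)\ge p_i$ has codimension $p_i(\lambda_i+p_i)\ge\lambda_i+p_i$. By the theorem of Eisenbud and Harris, the tuples $\omega$ of the given type form a variety of dimension at most
\begin{align*}
 e(N-e)+\sum_{i\in I}\bigl(p_i-p_i(\lambda_i+p_i)\bigr)
 &\le e(N-e)-\sum_{i\in I}\lambda_i\\
 &=(e-|I|)(N-e)+\sum_{i\in I}n_i\ \le\ ce.
\end{align*}
Up to a common scalar they thus depend on at most $ce-1$ parameters. A general $\ell$ therefore satisfies no relation \eqref{eq:relation}.
\end{proof}

\subsection{The universal family}

Let $\HH$ be the space of tuples $h=(h_j)$ of forms of degrees $d_j$ in $(y,u)\in Y\oplus\kbar^{N+1}$. Put $u(t)=(1,t,\ldots,t^N)$ and $o=(0,u(1))$. Let $\HH_0\subset\HH$ be defined by $h_j(o)=0$ for $j\le r_0$.

Let $\cP$ be the affine space of pairs $(\eta,z)$ with $\eta\in Y[t]_{<N}$ and with $\deg z_j\le d_jN/m_j$ and $z_j(1)=1$ for $j\in J$. Write $g_j=z_j^{m_j}$ for $j\in J$ and $g_j=t$ otherwise. Define $\II\subset\HH_0\times\cP$ by
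\begin{equation}\label{eq:universal}
 h_j\bigl((t-1)\eta(t),u(t)\bigr)=h_j(o)\,g_j(t),\qquad1\le j\le r.
\end{equation}
The two sides agree at $t=1$. Dividing their difference by $t-1$ leaves $q_0=\sum d_jN$ equations. They are linear in $h$, and they are independent, as one sees from forms in $u$ alone. Thus $\II$ is a vector bundle over $\cP$. By \eqref{eq:pair},
\[
 \dim\cP=q_0+\delta N,\qquad\dim\II=\dim\HH_0+\delta N.
\]

\begin{lem}\label{lem:dominant}
The projection $\II\to\HH_0$ is dominant.
\end{lem}

\begin{proof}
Choose distinct $b_j\ne1$. Take $\eta=0$ and $z_j=\bigl((t-b_j)/(1-b_j)\bigr)^{d_jN/m_j}$. Let $\ell_{j,i}$ be linear forms on $Y$. Forms of degree $e$ in $u$ restrict to arbitrary polynomials of degree at most $eN$. We can therefore choose $h$ satisfying \eqref{eq:universal}, with $h_j(o)=1$ for $j>r_0$, such that the derivative of $h_j$ in $y$ at $(0,u(t))$ is
\[
 \Theta_j(t)=\sum_{i=0}^{d_j-1}(t-b_j)^{iN}\ell_{j,i}.
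\]
The differential of the $q_0$ equations in the directions of $\cP$ is
\[
 (\eta,\zeta)\longmapsto\bigl(\Theta_j\eta-m_jz_j^{m_j-1}\zeta_j\bigr)_j
 \in\bigoplus_j\kbar[t]_{<d_jN}.
\]
Here $\deg\zeta_j<d_jN/m_j$, and the second term is present only for $j\in J$. Put $\nu_j=d_jN(1-1/m_j)$. The second term runs through all multiples of $(t-b_j)^{\nu_j}$ of degree less than $d_jN$. Hence the differential is surjective if $\eta\mapsto(\Theta_j\eta\bmod(t-b_j)^{\nu_j})_j$ is surjective.

Since $\deg\ell_{j,i}(\eta)<N$, prescribing these residues is the same as prescribing each $\ell_{j,i}(\eta)$ modulo $(t-b_j)^{n_{j,i}}$, where
\[
 n_{j,i}=\min\bigl(N,\max(0,\nu_j-iN)\bigr),\qquad
 \sum_{j,i}n_{j,i}=\sum_j\nu_j=(c-\delta)N\le cN.
\]
For each $j$, at most one $n_{j,i}$ differs from both $0$ and $N$. The conditions with $n_{j,i}\in\{0,N\}$ do not depend on the point $b_j$, so we may regard all the points as distinct. Lemma~\ref{lem:interpolation} gives surjectivity for general $\ell_{j,i}$. The projection is then smooth at the chosen point, and hence dominant.
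\end{proof}

\begin{lem}\label{lem:irreducible}
If $\delta>0$ and all $d_j\ge2$, the generic fibre $F$ of $\II\to\HH_0$ is geometrically integral.
\end{lem}

\begin{proof}
The variety $F$ is integral of dimension $\delta N$, so $F\times F$ is equidimensional of dimension $2\delta N$. It suffices to prove that $F\times F$ is irreducible. Restrict to the open subset of $\HH_0$ where $h_j(o)\ne0$ for all $j>r_0$. We show that $\II\times_{\HH_0}\II$ then has only one component of dimension
\[
 e_0=\dim\HH_0+2\delta N.
\]
Write its points as $(h,\eta,z,\eta',z')$.

If $\eta=\eta'$, then \eqref{eq:universal} gives $z=z'$. This locus is the diagonal, of dimension less than $e_0$.

Otherwise, view the coordinates of $\eta'-\eta$ as binary forms of degree $N-1$. Let $\Gamma$ be their greatest common divisor, of degree $\kappa$. We have $c>\sum d_j(1-1/m_j)\ge r$, and the pairs with given $\kappa$ have codimension $(c-1)\kappa$ in $\cP\times\cP$. We claim that each such pair imposes at least $2q_0-r\kappa$ linear conditions on $h$.

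Choose a linear map $\sigma$ with $\sigma(u(t))=(t-1)\eta(t)$. Consider the forms
\[
 h_j=(y-\sigma(u))\cdot\theta_j(u),
\]
where $\theta_j$ is a $c$-tuple of forms of degree $d_j-1$. They vanish at $o$ and satisfy the $q_0$ conditions coming from $(\eta,z)$. The conditions coming from $(\eta',z')$ become $(\eta'-\eta)\cdot\theta_j(u(t))=0$. The coordinates of $(\eta'-\eta)/\Gamma$ are coprime forms of degree $p=N-1-\kappa$, so they generate all binary forms of degree at least $2p-1$. Since $d_j\ge2$, this includes the degree $d_jN-1-\kappa$. We get $d_jN-\kappa$ further conditions for each $j$, proving the claim.

For $\kappa=0$ there are exactly $2q_0$ conditions. This stratum is open in a vector bundle over an open subset of $\cP\times\cP$, and is irreducible of dimension $e_0$.

For $\kappa\ge1$ the dimension is at most $e_0-(c-1-r)\kappa$, which suffices unless $c=r+1$. In that case $\sum d_j(1-1/m_j)<r+1$, so all the $m_j$ are finite. Subtracting the two equations \eqref{eq:universal} for $j=1$ shows that $(t-1)\Gamma$ divides $z_1^{m_1}-(z_1')^{m_1}$ as a binary form. For general $z_1,z_1'$, this difference has a simple zero at $1$ and vanishes at no other prescribed point. The divisibility is thus a nontrivial condition on $(z_1,z_1')$, and the dimension is again less than $e_0$.
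\end{proof}

\subsection{The evaluation map}

\begin{prop}\label{prop:ev}
For general $f|_U$, the map $\ev$ is dominant. If $\delta>0$ and all $d_j\ge2$, its generic fibre is geometrically integral.
\end{prop}

\begin{proof}
Choose a dense open set $\HH_0^\circ\subset\HH_0$ over which the fibres of $\II$ are nonempty, and geometrically integral in the second case. Let $\widehat X\subset V$ be the affine cone over $X$. For $x=y^0+\sum a_\beta\in\widehat X$, define $h^x\in\HH_0$ by
\[
 h^x_j(y,u)=f_j\Bigl(y+u_0y^0+\sum_\beta u_\beta a_\beta\Bigr).
\]
Suppose that no boundary form vanishes at $x$, and consider the points of $M_1$ with $\varphi(1)=x$. Write $y(t)=y^0+(t-1)\eta(t)$ and divide each $z_j$ by the nonzero number $z_j(1)$. This identifies these points with $\mathbf G_{\mathrm m}^{J}\times\II_{h^x}$. Since $\widehat X$ is irreducible, it remains to find one $x\in\widehat X$ with $h^x\in\HH_0^\circ$.

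The map $Y\times\HH_0\to\HH$ sending $(y^0,h)$ to $h(y-u_0y^0,u)$ is dominant, because $r_0\le c$ general polynomials on $Y$ have a common zero. Its restriction to $Y\times\HH_0^\circ$ is therefore dominant too. Fix nonzero $a_\beta\in U_\beta$. For general $f|_U$, the tuple $\bigl(f_j(y+\sum u_\beta a_\beta)\bigr)_j$ is general in $\HH$, so it is the image of some $(y^0,h)$ with $h\in\HH_0^\circ$. Then $x=y^0+\sum a_\beta$ lies on $\widehat X$ and $h^x=h$.
\end{proof}

\section{Choosing the two ends}\label{sec:arith}

Assume \eqref{eq:real}, and take coordinates satisfying Propositions~\ref{prop:structure} and~\ref{prop:ev}. Enlarge $S$ so that $[P_*]\in\CC_v$ for all $v\notin S$ and all $m$.

\begin{prop}\label{prop:approx}
Let $m\ge2$ and let $T\supseteq S$ be finite. For $v\in T$, let $W_v\subset X(k_v)$ be an open set meeting $\ev(M_1^{\sm}(k_v))$. Then some $T$-Campana point of $(X,\Delta_m)$ lies in every $W_v$.
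\end{prop}

\begin{proof}
The morphisms $M\to Z\to Z_0$ are dominant. By generic smoothness, there is a dense open set $Z'\subset Z$ which is smooth over $Z_0^{\sm}$ and over which the fibres of $\pi$ are admissible. There is also a dense open set $M'\subset M_1$ mapping smoothly to $Z'$. For $v\in T$, the open set
\[
 \mathcal W_v=M'(k_v)\cap\ev^{-1}(W_v)
\]
is nonempty by the implicit function theorem. Its images in $Z(k_v)$ and $Z_0(k_v)$ are open. Recall that $T$ contains the real places.

\emph{The first end.} By property (W), choose $(\gamma,w,P)\in Z_0(k)$ in the image of every $\mathcal W_v$. Then $[P]\in X(k)$, and the set
\[
 T'=\{v\notin T:[P]\notin\CC_v\}
\]
is finite.

\emph{The second end.} The fibre of $Z\to Z_0$ over $(\gamma,w,P)$ has property (W). For $v\in T$ it has smooth points in $\pi(\mathcal W_v)$. It also has smooth $k$-points whose component in $Z_N$ is $(\gamma,0,P_*)$, by Proposition~\ref{prop:structure}(3). Approximate the former points at $T$ and one of the latter at $T'$. Since $\CC_v$ is open, we obtain $b\in Z'(k)$ lying in every $\pi(\mathcal W_v)$, with ends $P$ and $P'$ such that $[P']\in\CC_v$ for $v\in T'$. Thus
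\begin{equation}\label{eq:ends}
 [P]\in\CC_v\quad\text{or}\quad[P']\in\CC_v\qquad\text{for every }v\notin T.
\end{equation}

\emph{The curve.} By Lemma~\ref{lem:admissible}(1), the fibre $\pi^{-1}(b)$ has a $k$-point $(\varphi,\gamma,z)$ lying in every $\mathcal W_v$. Put
\[
 \psi(\tau_0,\tau_1)=\tau_1^{mN}\varphi(\tau_0^m/\tau_1^m).
\]
The coordinates of $\psi$ include nonzero multiples of $\tau_0^{mN}$ and $\tau_1^{mN}$, so they have no common zero. By \eqref{eq:curve} and \eqref{eq:M}, the $x_i$ and the boundary forms $f_j$ with $j\notin J$ pull back to monomials in $\tau_0^m,\tau_1^m$. For $j\in J$, the form $f_j$ pulls back to $\gamma_j$ times an $m_j$-th power. None of these pullbacks is zero, since our point lies in $M_1$.

Finally, $\psi(\PP^1(k))$ contains $[P]$, $[P']$ and $[\varphi(1)]$, and the last point lies in every $W_v$. By \eqref{eq:ends}, Lemma~\ref{lem:curve} applies.
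\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $X'\subset X$ be a dense open subset. The integral variety $M$ has a smooth $k$-point, so $M^{\sm}(k_v)$ is Zariski dense in $M$ for each $v$. As $\ev$ is dominant, $X'(k_v)$ meets $\ev(M_1^{\sm}(k_v))$. Proposition~\ref{prop:approx}, with $T=S$, gives an $S$-Campana point in $X'$.

(2) By Proposition~\ref{prop:ev}, there is a dense open set $X^\circ\subset X\setminus D$ over which $M_1^{\sm}$ is smooth with geometrically integral fibres. Enlarge $S$, independently of $m$, so that this remains true over a smooth open model $\sX^\circ$ disjoint from the closure of $D$. After a further such enlargement, the Lang--Weil estimates and Hensel's lemma give
\[
 \varnothing\ne\sX^\circ(\OO_v)\subset\ev(M_1^{\sm}(k_v))\cap\CC_v\qquad(v\notin S).
\]
Apply Proposition~\ref{prop:approx} with $W_v=X(k_v)$ for $v\in S$, and with any nonempty open $W_v\subset\sX^\circ(\OO_v)$ for $v\in T\setminus S$. The resulting point is an $S$-Campana point. This proves the approximation statement.

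A thin set is contained in the union of a proper closed subset and finitely many sets $p_i(X_i(k))$, where $X_i$ is geometrically integral and $p_i:X_i\to X$ is finite of degree at least two. For each $i$ there are infinitely many $v$ such that $p_i(X_i(k_v))$ misses a nonempty open subset of $\sX^\circ(\OO_v)$; see \cite[\S\S3.5--3.6]{Serre}. Use distinct places for the different $i$, and one more place to avoid the closed subset. We obtain an $S$-Campana point outside the thin set.

(3) We no longer assume $\delta\le1$. By Theorem~\ref{thm:FM}, $X$ has property (W), so we may assume that $D\ne0$. Given a finite $T\supseteq S$ and nonempty open sets $W_v$ for $v\in T$, choose $[x]\in(X\setminus D)(k)$ in all of them. For $P$ in $Y=\{x_1=\cdots=x_s=0\}$, the identities
\[
 f_j(x+tP)=f_j(x),\qquad1\le j\le r,
\]
amount to $\sum d_j$ homogeneous equations of degree at most $\max d_j$. Over a totally imaginary number field, such a system has a nontrivial solution once the number of variables exceeds a bound depending only on the field and the degrees \cite{Peck}. As $\dim Y\ge\delta$, a solution $P\ne0$ exists for large $\delta$.

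Then $f(P+tx)=t^{\deg f}f(x)$ whenever $f$ is one of the $f_j$ or the $x_i$. Thus the line through $[P]$ and $[x]$ lies on $X$. The point $[P]$ lies on every component of $D$, and hence in every $\CC_v$. Apply Lemma~\ref{lem:curve} to $\psi=\tau_1^{mL}P+\tau_0^{mL}x$.
\end{proof}

\begin{proof}[Proof of the corollaries]
For Corollary~\ref{cor:hyperplanes}, take $r_0=r$ and $m=\max n_i$. Lowering the weights enlarges the set of Campana points.

The same observation, applied over $k(\sqrt{-1})$, proves Corollary~\ref{cor:dichotomy} when $\delta\ge0$. Suppose that $\delta<0$. The number $\iota_0=\delta+s$ is positive and lies in $L^{-1}\ZZ$. Hence $s_0=\lfloor\iota_0\rfloor+1$ satisfies $s_0\le s$ and $s_0-\iota_0\ge1/L$. Let $e$ be the sum of the $d_j$ with $j>r_0$ and $m_j=\infty$, so that $s_0+e\le n+2$. Discarding the $H_i$ with $i>s_0$, we see that the coefficient of the hyperplane class in $K_X+\Delta$ is greater than
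\[
 s_0-\iota_0-\frac{s_0+e}{L(n+2)}\ge0.
\]
Thus $K_X+\Delta$ is ample.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} does not contain \cite[Theorem~1.1]{WeiQ}, which allows arbitrary hyperplanes, holds in every dimension at least two, and gives strong approximation. When $\delta=0$, only finitely many curves of our family pass through a general point, and they need not be defined over the field of definition of that point. We therefore prove neither non-thinness for $\delta=0$ nor strong approximation for small $\delta$. The generality of the hyperplanes is needed for Propositions~\ref{prop:structure} and~\ref{prop:ev}; part (3) holds whenever $D$ has simple normal crossings.
\end{rmk}

\end{document}
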